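\documentclass{article}
\usepackage[left=3cm,right=3cm,bottom=4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\mG}{\mathcal{G}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nat}{\mathsf{nats}}
\newcommand{\mbar}{\overline{m}_n}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\Ent}{Ent}

\title{A Short Proof of Universal Lossless Compression for\\ Sparse Graphs and Heavy--Tailed Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delgosha and Anantharam proved that one lossless code can be optimal, to second order, both for graphs that converge in the local weak sense and for sparse random graphs generated by an $L^2$ graphon. Their proof splits the input by degree and relies on an earlier universal code and on a consistency theorem for graphon estimation. We give a short proof which needs none of these. We average two explicit families of distributions and take the Shannon code of the average. The analysis uses the definition of the entropy, Chebyshev's inequality and a Chernoff bound, and the encoder needs no lower bound on the edge density. In an appendix we also recover the theorem for the original splitting code.
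\end{abstract}

\section{Introduction}
\label{sec:intro}

Web graphs, social networks and biological interaction networks are large, and their statistics are rarely known in advance. One therefore wants to store them with a code that adapts to the data and still comes with a guarantee of optimality.

One line of work tailors the code to a type of data, as Boldi and Vigna did for web graphs \cite{BV}. Another starts from a random model. Choi and Szpankowski treated unlabeled Erd\H{o}s--R\'enyi graphs \cite{CS}, and Bhatt et al.\ gave an efficient code which is universal to first order for stochastic block models \cite{BWWW}. For a sparse graph the first order term of the entropy depends only on the numbers of vertices and edges, so the structure of the source is seen in the second order term. When the average degree is bounded, this term is the entropy of Bordenave and Caputo \cite{BC}, and Delgosha and Anantharam showed that it can be attained universally \cite{DA20}.

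In \cite[Theorem 9]{DA21} the same authors constructed a single code which attains the second order term both in that regime and for sparse graphon models, where the average degree diverges. Their encoder is told a lower bound $a_n\to\infty$ on the rate of divergence. It splits the edges by a degree threshold, passes one part to the code of \cite{DA20}, and encodes the other along a least squares partition with a growing number of classes. The analysis rests on the main theorem of \cite{DA20}, on the consistency of least squares graphon estimation \cite{BCCG}, and on continuity of the graphon entropy.

Our starting point is that the encoder does not have to estimate anything. A mixture code does almost as well as each of its components, so the component can be chosen in the analysis, where the limit object and the latent variables are available. For a local weak limit we choose the uniform distribution on the graphs whose empirical distribution lies in one \emph{fixed} basic open set. For a graphon we choose a block model with a \emph{fixed} number of classes. In both cases the approximation is refined only after $n\to\infty$, so no parameter needs tuning. A block model with two classes also settles the one awkward case of local weak convergence, in which some edges are invisible in the limit.

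The tools are classical. Mixing countably many model classes is Ryabko's twice-universal coding \cite{Ry}, a relative of Rissanen's minimum description length principle \cite{Ri}. Description lengths for block models appear in \cite{Pe,RBN}, and indexing a graph within a set of typical graphs is the idea behind \cite{DA20}. A fixed partition of the latent space is used in \cite[Appendix B]{DA21} to bound the Shannon entropy of a graphon model, though not to analyze the code. Our contribution is to combine these into a direct proof of the almost sure coding theorem. As in \cite{DA21}, no claim is made about running time.

The paper is organized as follows. Section~\ref{sec:prelim} gives the definitions and Section~\ref{sec:results} the results. The code is built in Section~\ref{sec:code} and analyzed in Sections~\ref{sec:lwc} and~\ref{sec:graphon}, with the help of two lemmas proved in Appendix~\ref{app:lemmas}. This completes the proof of the coding theorem. Appendix~\ref{app:split}, on which nothing else depends, treats the particular code of \cite{DA21}.

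We end with some notation. Logarithms are natural, $0\log 0:=0$, and $[n]:=\{1,\dots,n\}$. For a binary string $x$, $\nat(x)$ is $\log 2$ times its length. The set of simple graphs on $[n]$ is $\mG_n$, and $\mG_{n,m}$ consists of those with $m$ edges. A sum over $uv\in G$ has one term for each edge of $G$. In almost sure (a.s.) statements, the constants in $O(\cdot)$ may be random.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Local Weak Convergence}

Let $\mG_*$ be the set of isomorphism classes of connected, locally finite rooted graphs. Two of them are at distance $1/(1+r)$, where $r$ is the supremum of the depths to which they are isomorphic. This space is Polish \cite{AL}, and a function which depends only on a fixed-depth neighborhood of the root is continuous. The space $\mP(\mG_*)$ of probability measures, with the L\'evy--Prokhorov metric, is separable, and convergence in it is weak convergence, written $\Rightarrow$. We denote open balls by $B(\mu,\epsilon)$, and we fix once and for all a countable base $B_1,B_2,\dots$ of open sets of $\mP(\mG_*)$.

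For $G\in\mG_n$, let $U(G)\in\mP(\mG_*)$ be the law of the component of a uniformly random vertex, rooted at that vertex. Graphs $G_n$ converge to $\mu$ in the local weak sense if $U(G_n)\Rightarrow\mu$. The expected degree of the root under $\mu$ is $\deg(\mu)$.

\subsection{The BC Entropy}

For $B\subset\mP(\mG_*)$, put $\mG_{n,m}(B):=\{G\in\mG_{n,m}:U(G)\in B\}$. Suppose that $0<\deg(\mu)<\infty$, and take integers $m_n$ with $2m_n/n\to\deg(\mu)$. The BC entropy of $\mu$ is
\begin{equation}
\label{eq:bc}
\Sigma(\mu):=\lim_{\epsilon\downarrow0}\,\limsup_{n\to\infty}\frac{\log|\mG_{n,m_n}(B(\mu,\epsilon))|-m_n\log n}{n}\in[-\infty,\infty).
\end{equation}
The value does not depend on the sequence $m_n$ \cite[Theorem 1.2]{BC}. We use nothing else about $\Sigma$.

\subsection{Graphons}

Let $(\Omega,\mathcal F,\pi)$ be a probability space. Functions on $\Omega^2$ are always assumed measurable and symmetric, and are regarded as random variables under $\pi\times\pi$. A \emph{step function} is constant on each set $\Omega_a\times\Omega_b$ for some finite measurable partition $\Omega_1,\dots,\Omega_k$ of $\Omega$. Since rectangles generate the product $\sigma$-algebra, step functions are dense among the symmetric functions in $L^2$.

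A \emph{normalized $L^2$ graphon} is a function $W\ge0$ on $\Omega^2$ with $\E W=1$ and $\E W^2<\infty$. Let $X=(X_1,X_2,\dots)$ be i.i.d.\ with law $\pi$. We write $G_n\sim\mG(n;\rho_nW)$ if, given $X$, the pairs $u<v$ in $[n]$ are joined independently with probabilities $p_{uv}:=\min\{1,\rho_nW(X_u,X_v)\}$. Whenever this model is in use we assume that
\[
\rho_n\to0\quad\text{and}\quad n\rho_n\to\infty,\qquad\text{and we put}\quad \mbar:=\binom n2\rho_n .
\]
In particular $n=o(\mbar)$, and $0\le\log(1/\rho_n)\le\log n$ for large $n$.

The entropy functional of $W$ is $\Ent(W):=\E[W\log W]$. We use it in its Legendre dual form. For $C>0$ and $x\ge0$, let
\[
F_C(x):=\min_{|y|\le C}\,(e^y-xy).
\]
The minimum is attained at $\log x$ clipped to $[-C,C]$. The function $F_C$ is $C$-Lipschitz, is at most $1$, and decreases to $x-x\log x$ as $C\to\infty$. By monotone convergence,
\begin{equation}
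\label{eq:dual}
\lim_{C\to\infty}\E F_C(W)=1-\Ent(W).
\end{equation}

\section{Problem statement and main results}
\label{sec:results}

A compression scheme is a sequence of injective maps $f_n$ from $\mG_n$ onto prefix-free sets of nonempty binary strings. It may not depend on the source. The next two propositions describe the scheme $(f_n)$ of Section~\ref{sec:code}, and are proved in Sections~\ref{sec:lwc} and~\ref{sec:graphon} respectively. Throughout, $m_n$ is the number of edges of $G_n$.

\begin{prop}
\label{prop:lwc}
If $G_n\in\mG_n$ is a deterministic sequence with $U(G_n)\Rightarrow\mu$ and $0<\deg(\mu)<\infty$, then
\[
\limsup_{n\to\infty}\frac{\nat(f_n(G_n))-m_n\log n}{n}\le\Sigma(\mu).
\]
\end{prop}

\begin{prop}
\label{prop:graphon}
If $W$ is a normalized $L^2$ graphon, $G_n\sim\mG(n;\rho_nW)$, and $h$ is a step function, then
\[
\limsup_{n\to\infty}\frac{\nat(f_n(G_n))-\mbar\log\frac1{\rho_n}}{\mbar}\le\E[e^h-Wh]\qquad\text{a.s.}
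\]
\end{prop}

Together they give the coding theorem of \cite[Theorem 9]{DA21}, with no sequence $a_n$.

\begin{thm}
\label{thm:main}
There is a compression scheme $(f_n)$ with both of the following properties.
\begin{enumerate}
\item If $G_n\in\mG_n$ are random graphs with $U(G_n)\Rightarrow\mu$ a.s., where $0<\deg(\mu)<\infty$, then
\begin{equation}
\label{eq:goal-lwc}
\limsup_{n\to\infty}\frac{\nat(f_n(G_n))-m_n\log n}{n}\le\Sigma(\mu)\qquad\text{a.s.}
\end{equation}
\item If $G_n\sim\mG(n;\rho_nW)$, where $W$ is a normalized $L^2$ graphon, $\rho_n\to0$ and $n\rho_n\to\infty$, then
\begin{equation}
\label{eq:goal-graphon}
\limsup_{n\to\infty}\frac{\nat(f_n(G_n))-\mbar\log\frac1{\rho_n}}{\mbar}\le1-\Ent(W)\qquad\text{a.s.}
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first part is Proposition~\ref{prop:lwc} applied to each realization. For the second, fix an integer $C\ge 1$ and let $h$ be $\log W$ clipped to $[-C,C]$, so that $e^h-Wh=F_C(W)$. Choose step functions $h_i\to h$ almost everywhere. After clipping them we may assume $|h_i|\le C$, and then $\E[e^{h_i}-Wh_i]\to\E F_C(W)$ by dominated convergence. By Proposition~\ref{prop:graphon}, the left side of \eqref{eq:goal-graphon} is a.s.\ at most $\E F_C(W)$. Now let $C\to\infty$ and use \eqref{eq:dual}.
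\end{proof}

\begin{rem}
The absence of $a_n$ is consistent with the impossibility result \cite[Proposition 5]{DA21}, which concerns only ways of splitting the edges. One could also remove $a_n$ by sending a flag and the shorter of the codewords of \cite{DA20} and \cite[Theorem 10]{DA21}, but this would need the full analysis of both codes. The constants in Theorem~\ref{thm:main} are best possible by a separate converse \cite[Theorem 11]{DA21}, which we neither use nor reprove.
\end{rem}

In \cite{DA21} the theorem is worded as a property of the splitting scheme constructed there. That wording can be recovered too. We describe the scheme and prove the following in Appendix~\ref{app:split}.

\begin{thm}
\label{thm:split}
Let $a_n\to\infty$ and $\Delta_n:=\min\{\log a_n,\log\log n\}$. The splitting scheme with threshold $\Delta_n$ has the first property in Theorem~\ref{thm:main}, and has the second whenever $n\rho_n\ge a_n$.
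\end{thm}

\section{Coding Scheme}
\label{sec:code}

Let $n\ge2$. For a labeling $z\in[k]^n$ and a symmetric $k\times k$ matrix $\Lambda$ with positive entries, let
\[
P_{z,\Lambda}(G):=\frac{\prod_{uv\in G}\Lambda(z_u,z_v)}{\prod_{u<v}(1+\Lambda(z_u,z_v))},\qquad G\in\mG_n .
\]
This is the block model in which the pair $uv$ is an edge with odds $\Lambda(z_u,z_v)$. List the following distributions on $\mG_n$.
\begin{enumerate}
\item For each $j\in[n]$ and $0\le m\le\binom n2$, the uniform distribution on $\mG_{n,m}(B_j)$, if this set is nonempty.
\item For each $k\in[n]$, the average of $P_{z,\Lambda}$ over all $z\in[k]^n$ and all symmetric $k\times k$ matrices $\Lambda$ with entries in $\{\frac1n,\frac2n,\dots,1\}$.
\end{enumerate}
The list has at most $n^3$ members. Let $Q_n$ be their average, which is positive everywhere. By Kraft's inequality there is a prefix-free code $f_n$ in which $G$ receives $\lceil\log_2(1/Q_n(G))\rceil$ bits. This is our scheme. The analysis uses only the following two bounds.

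\begin{lem}
\label{lem:length}
Let $G\in\mG_{n,m}$. If $j\le n$ and $U(G)\in B_j$, then
\begin{equation}
\label{eq:typical}
\nat(f_n(G))\le\log|\mG_{n,m}(B_j)|+3\log n+1 .
\end{equation}
If $k\le n$, $z\in[k]^n$, and $\lambda$ is a symmetric $k\times k$ matrix with entries in $(0,1]$, then
\begin{equation}
\label{eq:block}
\nat(f_n(G))\le\sum_{u<v}\lambda(z_u,z_v)+\sum_{uv\in G}\log\frac1{\lambda(z_u,z_v)}+c_kn,
\end{equation}
where $c_k$ depends only on $k$.
\end{lem}

\begin{proof}
Every $P$ on the list satisfies $\nat(f_n(G))\le\log(1/P(G))+3\log n+1$, which gives \eqref{eq:typical}. For \eqref{eq:block}, round the entries of $\lambda$ up to multiples of $1/n$ to obtain $\Lambda$. The $k$th average is at least $k^{-n}n^{-k^2}P_{z,\Lambda}$. Entrywise, $\log(1+\Lambda)\le\lambda+1/n$ and $\log(1/\Lambda)\le\log(1/\lambda)$. So \eqref{eq:block} holds with last term $n/2+n\log k+(k^2+3)\log n+1$.
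\end{proof}

\section{Proof of Proposition~\ref{prop:lwc}: Local Weak Convergence Analysis}
\label{sec:lwc}

Let $d:=\deg(\mu)$. Pass to a subsequence along which the limit superior is attained and $2m_n/n$ tends to some $d'\in[0,\infty]$. For each positive integer $D$, local weak convergence gives
\begin{equation}
\label{eq:trunc}
\frac1n\sum_{v}\min\{\deg_{G_n}(v),D\}\longrightarrow\E_\mu\min\{\deg(o),D\}\le d,
\end{equation}
where $o$ is the root. The left side is at most $2m_n/n$, so letting $D\to\infty$ shows that $d'\ge d$.

\medskip
\noindent\underline{Case 1:} $d'=d$. Given $\epsilon>0$, choose $j$ with $\mu\in B_j\subset B(\mu,\epsilon)$. For large $n$ we have $j\le n$ and $U(G_n)\in B_j$, so \eqref{eq:typical} gives
\[
\nat(f_n(G_n))\le\log|\mG_{n,m_n}(B(\mu,\epsilon))|+3\log n+1 .
\]
Apply \eqref{eq:bc} to the sequence which equals $m_n$ on our subsequence and $\lfloor dn/2\rfloor$ elsewhere. Letting $\epsilon\downarrow0$ gives the claim.

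\medskip
\noindent\underline{Case 2:} $d'>d$. We show that the limit is $-\infty$. (For finite $d'$ this reflects \cite[Theorem 1.2(iii)]{BC}.) Fix $\delta>0$ with $d+3\delta<d'$. Given $D$, let $S$ be the set of vertices of degree at least $D$. For large $n$, the sum in \eqref{eq:trunc} is at most $(d+\delta)n$, while $2m_n\ge(d+3\delta)n$. Hence
\[
D|S|\le(d+\delta)n\qquad\text{and}\qquad\sum_{v\in S}\deg_{G_n}(v)\ge2\delta n .
\]
In particular, at least $\delta n$ edges meet $S$. Apply \eqref{eq:block} with the two classes $S$ and $[n]\setminus S$, taking $\lambda=D/n$ on the pairs that meet $S$ and $\lambda=1/n$ on the others. The first sum in \eqref{eq:block} is at most $D|S|+n/2$, and the second is at most $m_n\log n-\delta n\log D$. Thus, for large $n$,
\[
\frac{\nat(f_n(G_n))-m_n\log n}{n}\le d+\delta+\tfrac12+c_2-\delta\log D .
\]
Since $D$ is arbitrary, the proof is complete. \qed

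\section{Proof of Proposition~\ref{prop:graphon}: Graphon Analysis}
\label{sec:graphon}

For a function $g$ on $\Omega^2$, define its sums over pairs and over edges by
\[
S_n(g):=\sum_{1\le u<v\le n}g(X_u,X_v),\qquad T_n(g):=\sum_{uv\in G_n}g(X_u,X_v).
\]
We need laws of large numbers for these with an error $o(1/\log n)$, because each edge costs about $\log(1/\rho_n)$ nats. The following crude bounds are enough. They are proved in Appendix~\ref{app:lemmas}.

\begin{lem}
\label{lem:pairs}
If $g\ge0$ and $\E g^2<\infty$, then $S_n(g)=\binom n2\big(\E g+O(n^{-1/8})\big)$ a.s.
\end{lem}

\begin{lem}
\label{lem:edges}
If $g\ge0$ is bounded, then $T_n(g)\le\mbar\big(\E[Wg]+O(n^{-1/8})\big)$ a.s.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:graphon}]
Let $\Omega_1,\dots,\Omega_k$ be the partition of $h$, and let $C:=\max|h|$. Label each vertex $v$ by the cell containing $X_v$, and take $\lambda(z_u,z_v)=\rho_ne^{h(X_u,X_v)}$. For large $n$ we have $0\le\log(1/\rho_n)-C\le\log n$, so in particular $\lambda\le1$. By \eqref{eq:block} and the two lemmas, almost surely
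\begin{align*}
\nat(f_n(G_n))&\le\rho_nS_n(e^h)+\Big(\log\frac1{\rho_n}-C\Big)T_n(1)+T_n(C-h)+c_kn\\
&\le\mbar\Big(\E e^h+\log\frac1{\rho_n}-\E[Wh]+O(n^{-1/8}\log n)\Big)+c_kn,
\end{align*}
where we used $\E W=1$. Since $n=o(\mbar)$, this is the claim.
\end{proof}

\appendix

\section{Proofs for Lemmas in Section~\ref{sec:graphon}}
\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
We use the classical method of proving a strong law along a subsequence and interpolating. Terms of $S_n(g)$ indexed by disjoint pairs are independent, so its variance is at most $n^3\,\E g^2$. By Chebyshev's inequality,
\[
\mathbb P\Big(\big|S_n(g)-\tbinom n2\E g\big|>n^{15/8}\Big)\le n^{-3/4}\,\E g^2 .
\]
This is summable over the squares $n=r^2$, so the Borel--Cantelli lemma gives the claim along the squares. If $r^2\le n\le(r+1)^2$, then $S_{r^2}(g)\le S_n(g)\le S_{(r+1)^2}(g)$, and both $\binom{r^2}2$ and $\binom{(r+1)^2}2$ equal $\binom n2+O(n^{3/2})$. The claim follows for all $n$.
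\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edges}]
We may assume $g\le1$. If $\xi$ is Bernoulli with mean $p$ and $|x|\le1$, then
\begin{equation}
\label{eq:mgf}
\E e^{x\xi}=1+p(e^x-1)\le e^{p(x+x^2)} .
\end{equation}
Take $t=n^{-1/2}$. Given $X$ the edges are independent, and $p_{uv}\le\rho_nW(X_u,X_v)$, so
\[
\E\big[e^{tT_n(g)}\,\big|\,X\big]\le\exp\big(t(1+t)\rho_nS_n(Wg)\big).
\]
By Markov's inequality, the bound
\[
T_n(g)\le(1+t)\rho_nS_n(Wg)+n^{3/4}
\]
fails with probability at most $e^{-n^{1/4}}$. Hence a.s.\ it holds for all large $n$. Now apply Lemma~\ref{lem:pairs} to $Wg$, and recall that $n=o(\mbar)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:split}}
\label{app:split}

The local weak convergence half of Theorem~\ref{thm:split} follows from Proposition~\ref{prop:lwc}. For the graphon half we have to control the least squares partition that the scheme prescribes. We do this directly, by a compressed version of the argument of Borgs et al.\ \cite{BCCG}. The only further result we quote is Hoeffding's strong law \cite{Ho}: if $\E|g|<\infty$, then $S_n(g)/\binom n2\to\E g$ a.s.

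For an $n\times n$ matrix $M$, let $\|M\|_p^p:=n^{-2}\sum_{u,v}|M_{uv}|^p$. For a partition $\sigma$ of $[n]$, let $M_\sigma$ be obtained by averaging $M$ over each product of two classes. The map $M\mapsto M_\sigma$ is an orthogonal projection. We also use the following consequence of $\binom NK\lambda^K\le(1+\lambda)^N$:
\begin{equation}
\label{eq:binom}
\log\binom NK\le N\lambda+K\log\frac1\lambda\qquad(\lambda>0).
\end{equation}

\subsection{The Splitting Scheme}

Let $n$ be large, and let the input $G$ have adjacency matrix $A$. The edges whose ends both have degree at most $\Delta_n$ form a graph $G_\Delta$ with $m_\Delta$ edges. The other $m_*$ edges form $G_*$, and $R$ is the set of their ends. The scheme of \cite[Section 5]{DA21} has two stages.
\begin{enumerate}
\item Let $L:=\log\log n$ and $r_n:=\lfloor\sqrt L\rfloor$. For each rooted graph of depth at most $r_n$ and degrees at most $L$, send the number of vertices of $G_\Delta$ having it as their depth-$r_n$ neighborhood. Then send the index of $G_\Delta$ in the set $\mT$ of graphs on $[n]$ with the same counts. A further $O(\log n)$ nats record that no degree of $G_\Delta$ exceeds $L$.
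\item Send $|R|$ and $R$, and stop if $R$ is empty. Otherwise send $m_*$. With $\alpha:=\exp\lfloor\log(m_*/n)\rfloor$, let $\beta:=\sqrt\alpha/\log\alpha$ if $\alpha>e^2$, and $\beta:=1$ in all other cases. Call a partition of $[n]$ \emph{admissible} if its classes have size at least $n/\beta$, and let $\tau$ be an admissible partition minimizing $\|A-A_\tau\|_2$. Send the class of each vertex of $R$. For each pair of classes $a\le b$, there are $N_{ab}$ pairs of vertices of $R$ with these classes, of which $K_{ab}$ are edges of $G_*$. Send $K_{ab}$ and the index of this set of edges.
\end{enumerate}
The rooted graphs in the first stage have at most $(1+L)^{r_n}=(\log n)^{o(1)}$ vertices, so there are $n^{o(1)}$ of them and the counts cost $o(n)$. Also $1\le\beta^2\le1+m_*/n$, and the numbers $K_{ab}$ cost $O(\beta^2\log n)$. So the length in nats is at most
\begin{equation}
\label{eq:splitlength}
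\log|\mT|+\sum_{a\le b}\log\binom{N_{ab}}{K_{ab}}+\log\binom n{|R|}+|R|+n\log\beta+O\Big(\frac{m_*\log n}n\Big)+o(n).
\end{equation}
All members of $\mT$ have $m_\Delta$ edges, since the counts determine the degrees.

\subsection{Local Weak Convergence Analysis}

Fix a realization with $U(G_n)\Rightarrow\mu$. For fixed $r$ and $D$, the fraction of vertices within distance $r$ of a vertex of degree above $D$ converges to the corresponding probability under $\mu$. This probability tends to $0$ as $D\to\infty$. Since $\Delta_n\to\infty$, we get $|R|=o(n)$ and $U(G_\Delta)\Rightarrow\mu$.

Let $f_n$ be the code of Section~\ref{sec:code}. By Kraft's inequality, some $H_n\in\mT$ has $\nat(f_n(H_n))\ge\log|\mT|$. As $r_n\to\infty$, we have $U(H_n)\Rightarrow\mu$, and Proposition~\ref{prop:lwc} gives
\[
\limsup_{n\to\infty}\frac{\log|\mT|-m_\Delta\log n}{n}\le\Sigma(\mu).
\]
By \eqref{eq:binom} with $\lambda=e/n$, the sum in \eqref{eq:splitlength} is at most $e|R|^2/n+m_*\log n-m_*$. Also $n\log\beta\le m_*/2$. So the terms of \eqref{eq:splitlength} after the first total at most $m_*\log n+o(n)$, which proves \eqref{eq:goal-lwc}.

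\subsection{Graphon Analysis}

All statements in this subsection hold a.s.\ for large $n$. Put $s:=n\rho_n$ and $Z:=A/\rho_n$. Let $\bW$ have entries $W(X_u,X_v)$ off the diagonal and $0$ on it, and let $P:=\E[Z|X]=\min\{\bW,1/\rho_n\}$. By the strong law, $\|\bW\|_1\to1$, $\|\bW\|_2$ is bounded, and $\limsup\|\bW-P\|_2\le\|(W-D)^+\|_2$ for every integer $D$. Hence $\|\bW-P\|_2\to0$.

\medskip
\noindent\underline{Step 1: block averages concentrate.} Condition on $X$, and let $t:=\sqrt{(\log s)/s}$. We have $\sum_{u<v}p_{uv}\le ns$. So for any symmetric matrix $E$ of signs, \eqref{eq:mgf} with $x=\pm t$ and Markov's inequality give
\[
\mathbb P\Big(\sum_{u<v}E_{uv}(A_{uv}-p_{uv})>3tns\,\Big|\,X\Big)\le e^{-2t^2ns}=s^{-2n}.
\]
At most $(\sqrt s)^n2^s\le s^n$ such matrices are constant on the blocks of some partition with at most $\sqrt s$ classes. Take a union bound over them and apply the Borel--Cantelli lemma. Choosing for $E$ the signs of $(Z-P)_\sigma$, we find that
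\[
\|(Z-P)_\sigma\|_1\le6t\qquad\text{for all $\sigma$ with at most $\sqrt s$ classes.}
\]
The trivial partition gives $m_n/\mbar\to1$. As $m_\Delta\le n\Delta_n\le n\log s=o(\mbar)$, also $m_*/\mbar\to1$. Thus $\beta$ is of order $\sqrt s/\log s$, so that $\beta\to\infty$, $\beta\le\sqrt s$ and $\beta t\to0$. If $M$ is constant on the blocks of an admissible partition, then $\|M\|_\infty\le\beta^2\|M\|_1$, and so $\|M\|_2\le\beta\|M\|_1$. Therefore
\begin{equation}
\label{eq:uniform}
\max_{\sigma\text{ admissible}}\|Z_\sigma-\bW_\sigma\|_2\le6\beta t+\|P-\bW\|_2\longrightarrow0 .
\end{equation}

\noindent\underline{Step 2: $\|Z_\tau-\bW\|_2\to0$.} Given $\epsilon>0$, choose a step function $V$ with $\|W-V\|_2<\epsilon$ whose cells have positive probability. The cells induce a partition $\sigma$ of $[n]$, which is admissible because $\beta\to\infty$. The matrix $(V(X_u,X_v))$ is constant on its blocks, so $\|\bW-\bW_\sigma\|_2<\epsilon$ by the strong law. The choice of $\tau$ means that $\|Z_\tau\|_2\ge\|Z_\sigma\|_2$, and then $\|\bW_\tau\|_2\ge\|\bW_\sigma\|_2-o(1)$ by \eqref{eq:uniform}. By Pythagoras' theorem,
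\[
\|\bW-\bW_\tau\|_2^2\le\|\bW-\bW_\sigma\|_2^2+o(1)\le\epsilon^2+o(1).
\]
Use \eqref{eq:uniform} once more and let $\epsilon\to0$.

\medskip
\noindent\underline{Step 3: the length.} Fix an integer $C\ge1$, and let $Y$ be the entrywise logarithm of $Z_\tau$, clipped to $[-C,C]$. Apply \eqref{eq:binom} with $\lambda=\rho_ne^{-C}$ to $|\mT|\le|\mG_{n,m_\Delta}|$, and with $\lambda=\rho_ne^{Y}$ on each block. The first two terms of \eqref{eq:splitlength} then total at most
\[
m_n\log\frac1{\rho_n}+\mbar e^{-C}+2Cm_\Delta+\rho_n\sum_{u<v}e^{Y_{uv}}-\sum_{uv\in G_n}Y_{uv}.
\]
Since $Y$ is constant on blocks, the last sum equals $\frac{\rho_n}2\sum_{u,v}(Z_\tau)_{uv}Y_{uv}$. So the last two terms total at most $\frac{\rho_n}2\sum_{u,v}F_C((Z_\tau)_{uv})$. This is $\mbar(\E F_C(W)+o(1))$, by Step 2, the Lipschitz property of $F_C$, and the strong law.

Lemma~\ref{lem:edges} with $g=1$ gives $m_n\log(1/\rho_n)\le\mbar\log(1/\rho_n)+o(\mbar)$. The remaining terms of \eqref{eq:splitlength} are $O(n\log s)+o(\mbar)=o(\mbar)$. Hence the left side of \eqref{eq:goal-graphon}, for the splitting scheme, is at most $e^{-C}+\E F_C(W)$. Letting $C\to\infty$ and using \eqref{eq:dual} completes the proof. \qed

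\end{document}
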